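\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Df}{\mathcal{D}(x)}
\newcommand{\Ex}{\mathbb{E}_x}
\newcommand{\Px}{\mathbb{P}_x}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Zr}{Z_{\textup{rand}}}
\newcommand{\Phr}{\Phi_{\textup{rand}}}
\newcommand{\re}{\textup{Re}}
\newcommand{\im}{\textup{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Counting real zeros of $L'(s,\chi_d)$ with a mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Baker and Montgomery predicts that $L'(s,\chi_d)$ typically
vanishes $\asymp\log\log|d|$ times on $[1/2,1]$. Lamzouri and Nath recently
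obtained the upper bound $O(\log\log|d|\,\log\log\log|d|)$ outside an explicit
exceptional set. We give a short proof of their theorem, in a slightly stronger
form. It applies Jensen's formula to the product of $L'(s,\chi_d)$ and a
truncated M\"obius series, and it needs no information about the zeros of
$L(s,\chi_d)$.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of an $L$-function and those of its derivative are closely tied.
Speiser \cite{Sp} recast the Riemann Hypothesis as a statement about the zeros
of $\zeta'(s)$, and Levinson \cite{Le} found zeros of $\zeta(s)$ on the critical
line by bounding the number of zeros of a mollified derivative. Here we show
that mollifying the derivative is also an efficient way to count its real zeros
in the family of quadratic Dirichlet $L$-functions.

\subsection{The Baker--Montgomery conjecture}
For a fundamental discriminant $d$, write $\chi_d=(\frac{d}{\cdot})$, and let
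$R_d(\sigma_1,\sigma_2)$ count the zeros of $L'(s,\chi_d)$ in
$[\sigma_1,\sigma_2]$ with multiplicity. Their work on real zeros of Fekete
polynomials led Baker and Montgomery to the following prediction.

\begin{Con}[Baker--Montgomery \cite{BM}]
The estimate $R_d(1/2,1)\asymp\log\log|d|$ holds on a set of fundamental
discriminants of relative density one.
\end{Con}

Write $\log_k$ for the $k$-fold iterated logarithm. Klurman, Lamzouri and Munsch
\cite{KLM} obtained the lower bound $R_d(1/2,1)\gg\log_2|d|/\log_4|d|$ for almost
all $d$. In the other direction, Lamzouri and Nath \cite{LN} considered the
family
\[
\Df=\{8m:\ x/2\leq m\leq x,\ m\text{ odd and squarefree}\},
\]
which has $\asymp x$ members. Their main theorem \cite[Theorem 1.2]{LN} states
that $R_d(1/2,1)\ll(\log_2x)(\log_3x)$ for all but
$O(x\log_3x/\sqrt{\log_2x})$ elements $d\in\Df$. We prove it in the following
form.

\begin{thm}\label{Thm:Main}
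There is an absolute constant $C$ such that, for large $x$ and uniformly in
$T\geq1$,
\[
\#\Big\{d\in\Df:\ R_d\Big(\frac12,1\Big)>CT\log_2x\Big\}
\ll xe^{-T}+x\sqrt{\frac{\log_3x}{\log_2x}}.
\]
In particular, taking $T=\log_3x$, we have $R_d(1/2,1)\ll(\log_2x)(\log_3x)$ for
all but $O(x\sqrt{\log_3x/\log_2x})$ elements $d\in\Df$.
\end{thm}

Thus, if one only asks for $o(x)$ exceptions, the factor $\log_3x$ may be
replaced by any function tending to infinity.

Lamzouri and Nath cover $[1/2,1]$ by $O(\log_2x)$ discs and use Jensen's formula
on each. Away from $1/2$ they apply it to $L'/L$. To exclude poles and to pass to
a sum over primes, they need Selberg's explicit formula \cite{Se} and a zero
density estimate coming from the work of Conrey and Soundararajan \cite{CS}.
Near $1/2$ they apply it to $L'$. This calls for a second argument, involving a
large deviation estimate for $\log|L|$ and a mean value theorem of Armon
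\cite{Ar}.

We keep their covering, but on every disc we use the same entire function
\begin{equation}\label{Eq:DefF}
F_d(s)=-L'(s,\chi_d)M_d(s),\qquad
M_d(s)=\sum_{n\leq N}\frac{\mu(n)\chi_d(n)}{n^s},\qquad N=x^{1/3}.
\end{equation}
It vanishes wherever $L'$ does, and additional zeros are harmless in an upper
bound. Since $\Lambda=\mu*\log$, its first $N$ Dirichlet coefficients are
$\Lambda(n)\chi_d(n)$. A crude bound on the critical line then shows, by
convexity, that the remaining terms are negligible on average once
$\re(s)-1/2$ exceeds a constant multiple of $\log_2x/\log x$. So $F_d$ is close
to a sum over prime powers, although we never divide by $L$. Such a sum is
rarely small, and this gives the lower bound required by Jensen's formula at the
center of every disc, including the disc that contains $1/2$. The four inputs
listed above all disappear. The arithmetic facts that we use are the
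P\'olya--Vinogradov inequality, the theta integral for $L(s,\chi_d)$, and
elementary estimates for primes and divisors.

Several ideas are borrowed. Counting real zeros by Jensen's formula goes back to
Littlewood and Offord \cite{LO}. Mollifiers originate with Bohr and Landau
\cite{BL}, and the convexity step is familiar from classical density theorems
\cite[Chapter 9]{Ti}. Radziwi\l\l\ and Soundararajan \cite{RS} used a mollified
mean value in place of zero density estimates in their proof of Selberg's central
limit theorem. In Section \ref{Sec:Small} we compare characteristic functions by
Taylor expansion, as in \cite{LLR} and \cite[Section 4]{LN}. We need only an
upper bound there, so Esseen's concentration argument \cite{Es} takes the place
of a discrepancy estimate.

\subsection*{Notation}
The parameter $x$ is large, and all implied constants are absolute. We write
$\Ex$ and $\Px$ for the average and the proportion over $d\in\Df$, and
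$\|f_d\|=(\Ex|f_d|^2)^{1/2}$. The divisor function is $\tau$. Throughout,
\[
s=\frac12+\delta+it,\qquad \eta=\frac{42\log_2x}{\log x},\qquad
P_d(s;y)=\sum_{n\leq y}\frac{\Lambda(n)\chi_d(n)}{n^s}.
\]

\subsection*{Organization of the paper}
Section \ref{Sec:Mean} contains the second moment bounds. We use them in Section
\ref{Sec:Approx} to compare $F_d$ with $P_d$. Section \ref{Sec:Small} deals with
small values of $F_d$, and Section \ref{Sec:Zeros} counts the zeros.

\section{Mean square estimates for quadratic characters}\label{Sec:Mean}

We shall use the elementary estimates
$\sum_{r\leq v}\tau(r^2)\ll v(\log 2v)^2$ and
$\sum_{p\leq v}(\log p)/p=\log v+O(1)$ for $v\geq 1$. The second one, due to
Mertens, gives
\begin{equation}\label{Eq:Primes}
\sum_{n}\frac{\Lambda(n)}{n^{1+\delta}}\ll\frac1\delta,\qquad
\sum_p\frac{(\log p)^2}{p^{1+\delta}}\ll\frac1{\delta^2}
\qquad(0<\delta\leq1).
\end{equation}
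Our first lemma is standard; compare \cite[Lemma 1]{BM} and \cite[Lemma 4]{Ar}.

\begin{lem}\label{Lem:Sieve}
For complex numbers $a_n$ such that the right-hand side is finite,
\[
\Big\|\sum_na_n\chi_d(n)\Big\|^2\ll\sum_{mn=\square}|a_ma_n|
+\frac1x\Big(\sum_n|a_n|\sqrt n\log 2n\Big)^2.
\]
\end{lem}

\begin{proof}
Only odd $n$ contribute, and for these $\chi_d(n)$ is the Jacobi symbol
$(\frac dn)$. By positivity we may extend the sum over $d$ to all integers
$1\leq d\leq8x$. Now expand the square. If $mn$ is a square, we bound
$\sum_d(\frac d{mn})$ by $8x$. Otherwise $(\frac{\cdot}{mn})$ is a non-principal
character modulo $mn$, and the P\'olya--Vinogradov inequality
\cite[Chapter 23]{Da} bounds this sum by $O(\sqrt{mn}\log mn)$.
\end{proof}

\begin{lem}\label{Lem:Poly}
For $|\delta|\leq1/8$ we have
\begin{equation}\label{Eq:MP}
\|M_d(s)\|+\|P_d(s;N)\|\ll x^{|\delta|}(\log x)^3.
\end{equation}
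For $0<\delta\leq1$ and $1\leq y\leq N$ we have
\begin{equation}\label{Eq:Tail}
\|P_d(s;N)-P_d(s;y)\|\ll y^{-\delta/2}/\delta.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{Eq:MP} we use Lemma \ref{Lem:Sieve} with coefficients supported on
$n\leq N$ and satisfying $|a_n|\leq x^{|\delta|}(\log x)/\sqrt n$. Both squared
norms are therefore
\[
\ll x^{2|\delta|}(\log x)^2\Big(\sum_{r\leq N}\frac{\tau(r^2)}r
+\frac{(N\log x)^2}x\Big)\ll x^{2|\delta|}(\log x)^5.
\]
For \eqref{Eq:Tail} we have $|a_n|\leq y^{-\delta/2}\Lambda(n)n^{-(1+\delta)/2}$.
If the product of two prime powers is a square, then either both are squares or
both are odd powers of the same prime. Hence the squared norm is
\[
\ll y^{-\delta}\bigg(\Big(\sum_r\frac{\Lambda(r)}{r^{1+\delta}}\Big)^2
+\sum_p\frac{(\log p)^2}{p^{1+\delta}}+\frac{N^2(\log x)^4}x\bigg)
\ll\frac{y^{-\delta}}{\delta^2},
\]
by \eqref{Eq:Primes}.
\end{proof}

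For $L'(s,\chi_d)$, as in \eqref{Eq:MP}, any fixed power of $\log x$ would serve
our purpose.

\begin{lem}\label{Lem:L}
For $|\delta|\leq1/8$ we have
$\|L'(s,\chi_d)\|\ll e^{|t|}x^{|\delta|}(\log x)^3$.
\end{lem}

\begin{proof}
Put $\theta_d(u)=\sum_{n\geq1}\chi_d(n)e^{-\pi n^2/u^2}$. If $mn=r^2$ then
$m^2+n^2\geq2r^2$. So for $1\leq u\leq\sqrt{8x}$, Lemma \ref{Lem:Sieve} gives
\[
\|\theta_d(u)\|^2\ll\sum_r\tau(r^2)e^{-2\pi r^2/u^2}+\frac{u^3(\log x)^2}x
\ll u(\log x)^2.
\]
The character $\chi_d$ is real, even and primitive modulo $d$. The integral
formula that proves its functional equation \cite[Chapter 9]{Da} reads
\[
\Big(\frac d\pi\Big)^{s/2}\Gamma\Big(\frac s2\Big)L(s,\chi_d)
=\int_1^\infty\big(v^{s/2}+v^{(1-s)/2}\big)\theta_d\big(\sqrt{d/v}\big)\frac{dv}v.
\]
After the substitution $v=d/u^2$ this becomes
\[
\pi^{-s/2}\Gamma\Big(\frac s2\Big)L(s,\chi_d)
=2\int_0^{\sqrt d}\big(u^{1/2-s}+(d/u)^{1/2-s}\big)\theta_d(u)\frac{du}{u^{3/2}}.
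\]
Suppose that $|\delta|\leq1/4$. The range $u\leq1$ contributes $O(x^{|\delta|})$,
because $\theta_d(u)\ll e^{-\pi/u^2}$ there. In the remaining range, $u$ and
$d/u$ both lie in $[1,8x]$. Stirling's formula gives $1/\Gamma(s/2)\ll e^{|t|}$,
so by Minkowski's inequality
\[
\|L(s,\chi_d)\|\ll e^{|t|}x^{|\delta|}
\Big(1+\int_1^{\sqrt{8x}}\|\theta_d(u)\|\frac{du}{u^{3/2}}\Big)
\ll e^{|t|}x^{|\delta|}(\log x)^2.
\]
The lemma follows from Cauchy's formula for $L'(s,\chi_d)$ on the circle of
radius $1/\log x$ about $s$, and one more use of Minkowski's inequality.
\end{proof}

\section{Approximating $F_d(s)$ by a sum over prime powers}\label{Sec:Approx}

By \eqref{Eq:MP}, Lemma \ref{Lem:L} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Crude}
\Ex|F_d(s)|\ll e^{|t|}x^{2|\delta|}(\log x)^6\qquad(|\delta|\leq1/8).
\end{equation}
Slightly to the right of the critical line, this crude bound turns into an
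accurate approximation.

\begin{pro}\label{Pro:Approx}
For $\eta\leq\delta\leq1$, $|t|\leq1$ and $1\leq y\leq N$ we have
\[
\delta\,\Ex|F_d(s)-P_d(s;y)|\ll y^{-\delta/2}+\frac1{\log x}.
\]
In particular, the case $y=1$ gives $\Ex|F_d(s)|\ll1/\delta$.
\end{pro}

\begin{proof}
Consider the entire function $G_d(w)=F_d(w)-P_d(w;N)$. For $\re(w)>1$, the $n$-th
Dirichlet coefficient of $F_d(w)$ is
\[
\chi_d(n)\sum_{m\mid n,\ m\leq N}\mu(m)\log(n/m),
\]
which equals $\chi_d(n)\Lambda(n)$ when $n\leq N$. On the line $\re(w)=2$ we
therefore have
\[
|G_d(w)|\leq\sum_{n>N}\frac{\tau(n)\log n}{n^2}\ll N^{-3/4}=x^{-1/4}.
\]
On the line $\re(w)=1/2$, the bounds \eqref{Eq:MP} and \eqref{Eq:Crude} give
$\Ex|G_d(w)|\ll e^{|\im(w)|}(\log x)^6$. As $G_d$ grows at most polynomially in
the strip between these lines, Cauchy's formula shows that
\[
G_d(s)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(1/2)}\Big)
G_d(w)\,x^{(w-s)/6}e^{(w-s)^2}\frac{dw}{w-s}.
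\]
The modulus of $x^{(w-s)/6}$ is $x^{1/4-\delta/6}$ on the first line and
$x^{-\delta/6}$ on the second, and $|w-s|\geq\delta/2$ on both. Taking absolute
values and averaging over $d$, we find that
\[
\delta\,\Ex|G_d(s)|\ll x^{-\delta/6}(\log x)^6\leq\frac1{\log x},
\]
since $x^{\eta/6}=(\log x)^7$. It remains to add \eqref{Eq:Tail}.
\end{proof}

\section{Small values of $F_d(s)$ on the real axis}\label{Sec:Small}

The next result supplies the lower bounds at the centers of our discs.

\begin{pro}\label{Pro:Small}
Let $\eta\leq\delta\leq1/3$ and $\nu=\delta\log x$. For every $\ep>0$,
\[
\Px\big(\delta|F_d(1/2+\delta)|\leq\ep\big)\ll\ep+\sqrt{\frac{\log\nu}\nu}.
\]
\end{pro}

Fix such a $\delta$, and note that $\nu\geq42\log_2x$ is large. We set
\[
y=\nu^{2/\delta},\qquad k=\Big\lfloor\frac\nu{16\log\nu}\Big\rfloor,
\]
so that $y^{4k}\leq\sqrt x$ and in particular $y\leq N$. For \emph{every} integer
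$d$, define
\[
Z(d)=\delta\sum_{n\leq y,\ n\text{ odd}}\frac{\Lambda(n)}{n^{1/2+\delta}}
\Big(\frac dn\Big)
=\sum_{2<p\leq y}\bigg(a_p\Big(\frac dp\Big)+b_p\Big(\frac dp\Big)^2\bigg),
\]
where $a_p\geq0$ collects the odd powers of $p$ and $b_p\geq0$ the even ones.
Then $Z(d)=\delta P_d(1/2+\delta;y)$ for $d\in\Df$. Summing a geometric series,
and using $\delta\log p\leq p^\delta/e$ and \eqref{Eq:Primes}, we get
\begin{equation}\label{Eq:ab}
\frac{\delta\log p}{p^{1/2+\delta}}\leq a_p
\leq\frac{3\delta\log p}{2p^{1/2+\delta}}\leq\frac1{\sqrt p},
\qquad\sum_pa_p^2\ll1,\qquad\sum_pb_p\ll1.
\end{equation}
Let $\Zr=Z(\mathbf d)$, where $\mathbf d$ is a uniformly random residue class
modulo $\prod_{2<p\leq y}p$. By the Chinese remainder theorem the symbols
$\X_p=(\frac{\mathbf d}p)$ are independent. Each is $0$ with probability $1/p$,
and is otherwise equally likely to be $1$ or $-1$. Put
\[
\Phi(u)=\frac1{\lfloor8x\rfloor}\sum_{1\leq d\leq8x}e^{iuZ(d)},\qquad
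\Phr(u)=\ex\,e^{iu\Zr}.
\]

\begin{lem}\label{Lem:Char}
There is an absolute constant $0<c<1$ such that
$\int_{-U}^U|\Phi(u)|\,du\ll1$ whenever $1\leq U\leq c\sqrt k$.
\end{lem}

\begin{proof}
We first replace $\Phi$ by $\Phr$. For $m\leq2k$, the power $Z(d)^m$ is a sum of
at most $y^{2k}$ terms $\lambda(\frac dn)$ with $|\lambda|\leq1$ and
$n\leq y^{2k}$. Each term has period $n$, so its average over $1\leq d\leq8x$ is
within $O(n/x)$ of its mean over a period. Thus the average of $Z(d)^m$ is
$\ex\,\Zr^m+O(x^{-1/2})$. For real $v$, the Taylor polynomial of $e^{iv}$ of
degree $2k-1$ has error at most $v^{2k}/(2k)!$. Hence, for $|u|\leq U$,
\[
|\Phi(u)-\Phr(u)|\ll\frac{e^U}{\sqrt x}+\ex\frac{(U\Zr)^{2k}}{(2k)!}
\leq\frac{e^U}{\sqrt x}+e^{-2k}\,\ex\cosh(eU\Zr).
\]
For real $|v|\geq1$, independence and \eqref{Eq:ab} give
\[
\ex\,e^{v\Zr}\leq\prod_pe^{|v|b_p}\cosh(va_p)\leq e^{O(v^2)}.
\]
So $\ex\cosh(eU\Zr)\leq e^k$ if $c$ is small enough. Since $U^2\leq k\leq\log x$,
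we conclude that
\begin{equation}\label{Eq:Compare}
\Phi(u)=\Phr(u)+O(1/U)\qquad(|u|\leq U).
\end{equation}

We now bound $\Phr(u)$ for $1\leq|u|\leq U$. Let $\mathcal P$ be the set of
primes with $u^2e^{1/\delta}<p\leq u^2e^{A/\delta}$. By Mertens' estimate we can
choose the absolute constant $A$ so that
$\delta\sum_{p\in\mathcal P}(\log p)/p\geq1$. These primes are odd, and they are
at most $y$ because $u^2\leq\nu$ and $e^A\leq\nu$. They satisfy
$\delta\log p\geq1$ and $p^{-2\delta}\geq e^{-2A}|u|^{-4/3}$, so by \eqref{Eq:ab}
\[
\sum_{p\in\mathcal P}a_p^2\geq e^{-2A}|u|^{-4/3}.
\]
Also $|u|a_p\leq1$ for $p\in\mathcal P$, again by \eqref{Eq:ab}. It follows that
\begin{align*}
|\Phr(u)|&\leq\prod_{p\in\mathcal P}\Big(\frac1p+\Big(1-\frac1p\Big)\cos(ua_p)\Big)\\
&\leq\exp\Big(-\frac{u^2}4\sum_{p\in\mathcal P}a_p^2\Big)
\leq\exp\Big(-\frac{|u|^{2/3}}{4e^{2A}}\Big).
\end{align*}
This bound is integrable. Together with \eqref{Eq:Compare}, and the trivial bound
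for $|u|\leq1$, it proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:Small}]
The claim is trivial for $\ep>1$, and its left-hand side increases with $\ep$.
It is therefore enough to prove the bound $O(1/U)$ when $\ep=1/U$ and
$1\leq U\leq c\sqrt k$. The Fej\'er kernel
\[
\Big(\frac{\sin(Uz/2)}{Uz/2}\Big)^2
=\frac1U\int_{-U}^U\Big(1-\frac{|u|}U\Big)e^{iuz}\,du
\]
is non-negative for real $z$, and exceeds $1/2$ for $|z|\leq2/U$. We put $z=Z(d)$
and sum over all integers $1\leq d\leq8x$. By positivity and Lemma
\ref{Lem:Char},
\[
\Px\big(|Z(d)|\leq2/U\big)\ll\frac1U\int_{-U}^U|\Phi(u)|\,du\ll\frac1U.
\]
Moreover $y^{-\delta/2}=1/\nu\geq1/\log x$, so Proposition \ref{Pro:Approx} and
Markov's inequality give
\[
\Px\big(|\delta F_d(1/2+\delta)-Z(d)|>1/U\big)\ll\frac U\nu\leq\frac1U.
\]
If $\delta|F_d(1/2+\delta)|\leq1/U$, then one of these two events occurs.
\end{proof}

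\section{Counting the real zeros: Proof of Theorem \ref{Thm:Main}}\label{Sec:Zeros}

Let $J$ be the largest integer with $3^{-J}\geq4\eta$, so that $J\asymp\log_2x$.
For $1\leq j\leq J$ put
\[
\delta_j=3^{-j},\qquad s_j=\frac12+\delta_j,\qquad
r_j=\begin{cases}\delta_j/2&\text{if }j<J,\\ \delta_J&\text{if }j=J.\end{cases}
\]
The discs $|s-s_j|\leq r_j$ with $j<J$ cover $[1/2+3\delta_J/2,1]$, and the last
disc covers $[1/2,1/2+2\delta_J]$. Let $I_j(d)$ be the mean of $|F_d|$ on the
circle $|s-s_j|=3r_j/2$. If $F_d(s_j)\neq0$, then by Jensen's formula and the
concavity of the logarithm, $F_d$ has at most
$\log(I_j(d)/|F_d(s_j)|)/\log(3/2)$ zeros in the $j$-th disc. By
\eqref{Eq:DefF}, every zero of $L'(s,\chi_d)$ is a zero of $F_d$ of at least the
same order. Hence, provided that no $F_d(s_j)$ vanishes,
\begin{equation}\label{Eq:Jensen}
R_d\Big(\frac12,1\Big)\log\frac32\leq\sum_{j=1}^J\log\frac{I_j(d)}{|F_d(s_j)|}.
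\end{equation}

We begin with the numerators. For $j<J$, the $j$-th circle lies in the region
$\delta_j/4\leq\delta\leq1$, $|t|\leq1$, and $\delta_j/4\geq\eta$. Thus
Proposition \ref{Pro:Approx} gives $\Ex I_j(d)\ll1/\delta_j$. The last circle
lies in $|s-1/2|\leq30\eta$, so \eqref{Eq:Crude} gives $\Ex I_J(d)\ll K$, where
\[
K=x^{60\eta}(\log x)^6=(\log x)^{O(1)}.
\]
Setting $A_j=\delta_jI_j(d)$ for $j<J$ and $A_J=\delta_JI_J(d)/K$, we have
$\Ex A_j\ll1$ for every $j$.

For the denominators, put $\nu_j=\delta_j\log x\asymp3^{J-j}\log_2x$ and
$\ep_j=\sqrt{(\log\nu_j)/\nu_j}$. Let $\mathcal E$ be the set of $d\in\Df$ such
that $\delta_j|F_d(s_j)|\leq\ep_j$ for some $j$. By Proposition \ref{Pro:Small},
\begin{equation}\label{Eq:Exceptional}
\Px(\mathcal E)\ll\sum_{j=1}^J\ep_j
\ll\sum_{m\geq0}\sqrt{\frac{m+\log_3x}{3^m\log_2x}}
\ll\sqrt{\frac{\log_3x}{\log_2x}}.
\end{equation}
Let $B_j=\max(\delta_j|F_d(s_j)|,\ep_j)$. The same proposition shows that
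$\Px(B_j\leq\ep)\ll\ep$ for all $\ep>0$, the event being empty when $\ep<\ep_j$.
Consequently $\Ex B_j^{-1/2}\ll\int_0^\infty\min(1,v^{-2})\,dv\ll1$.

Since $(A_j/B_j)^{1/3}\leq\max(A_j,B_j^{-1/2})$, the quantity
\[
W(d)=\frac1J\sum_{j=1}^J\Big(\frac{A_j}{B_j}\Big)^{1/3}
\]
has $\Ex W(d)\ll1$, and so $\Px(W(d)>e^T)\ll e^{-T}$. If $d\notin\mathcal E$ and
$W(d)\leq e^T$, then \eqref{Eq:Jensen} and concavity give
\[
R_d\Big(\frac12,1\Big)\log\frac32\leq\log K+\sum_{j=1}^J\log\frac{A_j}{B_j}
\leq\log K+3J\log W(d)\leq\log K+3JT.
\]
The right-hand side is $O(T\log_2x)$. In view of \eqref{Eq:Exceptional}, this
proves Theorem \ref{Thm:Main}. \qed

\end{document}
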